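\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}
\def\NN{\mathcal{N}}
\def\YY{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Grow-up for the 3D cubic NLS]{Grow-up solutions for the focusing 3D cubic NLS with a time-independent potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

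\begin{abstract}
Many theorems on the focusing cubic nonlinear Schr\"odinger equation in three dimensions end with the alternative ``finite-time blow-up or grow-up''. Without a potential, grow-up has recently been excluded below the mass--energy threshold. We show that it does occur for time-independent potentials. For any mass, any energy, and any polynomial or exponential rate, we construct a potential and a forward-global solution of finite variance whose $\dot H^1$ norm tends to infinity at that rate. The potential can be an arbitrarily small perturbation, in $L^{3/2}$ and in the Kato norm, of zero or of $a|x|^{-\mu}$ with $a>0$ and $0<\mu\leq2$. It can also be positive, radial, and repulsive, with a singularity $a|x|^{-4}$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation*}\label{NLSV}
 i\partial_tu+\Delta u-V(x)u+|u|^2u=0,\qquad (t,x)\in I\times\R^3,
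 \tag{$\mathrm{NLS}_V$}
\end{equation*}
where the potential $V$ is real and independent of time. We write $H=-\Delta+V$. The conserved mass and energy are
\[
 M(u)=\int_{\R^3}|u|^2\,dx,\qquad
 E_V(u)=\int_{\R^3}\Bigl[\frac12\bigl(|\nabla u|^2+V|u|^2\bigr)-\frac14|u|^4\Bigr]dx.
\]
A solution \emph{grows up} in positive time if it exists on $[0,\infty)$ and $\|\nabla u(t)\|_{L^2}$ is unbounded there. Let $Q_k$ be the positive radial decaying solution of $-\Delta Q_k+Q_k=Q_k^3$ on $\R^k$, and set $Q=Q_3$.

We begin with $V=0$. Holmer and Roudenko \cite{HR10} showed that an $H^1$ solution with
\begin{equation}\label{below}
 M(u)E_0(u)<M(Q)E_0(Q),\qquad
 \|u(0)\|_{L^2}\|\nabla u(0)\|_{L^2}>\|Q\|_{L^2}\|\nabla Q\|_{L^2}
\end{equation}
blows up in finite time or grows up, and conjectured that only the first case occurs. Du, Wu, and Zhang \cite{DWZ} extended the alternative to other equations, and Gustafson and Inui \cite{GI} treated the threshold $M(u)E_0(u)=M(Q)E_0(Q)$. The conjecture was proved very recently by Yang; see \cite{Half} for other powers.

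\begin{theorem}[No grow-up below the threshold, {\cite[Theorem~1.1]{Yang}}]\label{yang}
Let $V=0$. Every $H^1$ solution satisfying \eqref{below} has a bounded lifespan.
\end{theorem}

The same alternative has been established for several classes of potentials, for instance by Hamano and Ikeda \cite{HI1,HI2}. At the threshold, Ardila, Ma, and Wang proved the following.

\begin{theorem}[Blow-up or grow-up at the threshold, \cite{AMW}]\label{amw}
Let $V=a|x|^{-\mu}$ with $a>0$ and $1<\mu\leq2$. If $M(u)=M(Q)$, $E_V(u)=E_0(Q)$, and $\|H^{1/2}u(0)\|_{L^2}>\|\nabla Q\|_{L^2}$, then in each time direction $u$ blows up in finite time or grows up.
\end{theorem}

These results leave open whether grow-up ever takes place. The known examples of unbounded kinetic energy caused by the nonlinearity are mass-critical: Martel and Rapha\"el \cite{MR} obtained logarithmic growth on $\R^2$, and Chen \cite{Chen} on the two-dimensional torus. To our knowledge, no grow-up solution has been constructed for the mass-supercritical, energy-subcritical NLS on $\R^d$, with or without a potential, when $H$ is bounded below. (The last condition excludes potentials such as $-|x|^2$, for which even linear waves accelerate forever.) In view of Theorem~\ref{yang}, one might expect that none exists.

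We show that grow-up does occur. Call $g$ a \emph{rate} if
\[
 g(t)=t^{\nu}\qquad\text{or}\qquad g(t)=e^{\nu t},\qquad\text{for some }\nu>0.
\]
In our first result the potential is a small perturbation of those in Theorems~\ref{yang} and~\ref{amw}.

\begin{theorem}[Grow-up on a circle]\label{main}
Let $a\geq0$, $0<\mu\leq2$, $M>0$, $E\in\R$, and let $g$ be a rate. Let $\Gamma$ be the circle $\{x_3=0,\ |x|=M/(2\pi\|Q_2\|_{L^2}^2)\}$. There is $C>0$ such that, for every small $\delta>0$, one can find a real function $W\in C^\infty(\R^3\setminus\Gamma)$ with
\begin{equation}\label{Wbound}
 |W(x)|\leq \frac{C}{\dist(x,\Gamma)}\,\mathbf 1_{\{\dist(x,\Gamma)\leq\delta\}}
\end{equation}
and the following property. For $V=a|x|^{-\mu}+W$, equation \eqref{NLSV} has a solution $u\in C([0,\infty);H^1(\R^3))$ such that
\begin{equation}\label{conclusion}
 M(u)=M,\quad E_V(u)=E,\quad |x|u(t)\in L^2,\quad
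 \lim_{t\to\infty}\frac{\|\nabla u(t)\|_{L^2}}{g(t)}\in(0,\infty).
\end{equation}
As $t\to\infty$, $|u(t)|^2dx$ converges weakly to the uniform measure of mass $M$ on $\Gamma$.
\end{theorem}

The function $W$ changes sign. Our second result shows that positivity and repulsivity of the potential do not prevent grow-up either.

\begin{theorem}[Grow-up for a repulsive potential]\label{main2}
Let $M>0$, $E\in\R$, let $g$ be a rate, and set $a=\frac13(M/16\pi)^2$. There is a radial potential $V\in C^\infty(\R^3\setminus\{0\})$ with
\[
 V>0,\qquad x\cdot\nabla V<0,\qquad V(x)=a|x|^{-4}+O(|x|^{-2}),
\]
equal to $a|x|^{-4}$ outside an arbitrarily small ball, for which \eqref{NLSV} has a radial solution on $[0,\infty)$ that is continuous in the form domain of $H$ and satisfies \eqref{conclusion}. It concentrates on a sphere of radius comparable to $g(t)^{-1/2}$.
\end{theorem}

Recall that the Kato norm is $\|W\|_{\mathcal K}=\sup_x\int|W(y)||x-y|^{-1}dy$. This norm and the $L^{3/2}$ norm are the scale-invariant norms used in the scattering theory of \eqref{NLSV}; see \cite{Hong,HI1,MMZ}.

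\begin{corollary}\label{cor}
Let $V_0=0$, or let $V_0$ be a potential as in Theorem~\ref{amw}. For every $\eta>0$ and $E\in\R$ there is a compactly supported $W$ with $\|W\|_{L^{3/2}}+\|W\|_{\mathcal K}<\eta$ such that \eqref{NLSV} with $V=V_0+W$ has a forward-global solution of finite variance with $M(u)=M(Q)$, $E_V(u)=E$, and $\|\nabla u(t)\|_{L^2}\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{Wbound}, $\|W\|_{L^p}\lesssim\delta^{2/p-1}$ for $1\leq p<2$. Since $W$ is supported in a fixed ball, H\"older's inequality gives $\|W\|_{\mathcal K}\lesssim\|W\|_{L^{7/4}}$.
\end{proof}

The choice $E=E_0(Q)$ gives grow-up at the mass and energy of Theorem~\ref{amw}. The choice $V_0=0$, $E<0$ shows that Theorem~\ref{yang}, and even Glassey's theorem for negative energy and finite variance \cite{Glassey}, fail after an arbitrarily small perturbation. For such a perturbation, $e^{-itH}$ still satisfies the free dispersive estimate \cite{RSch}.

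\begin{remark}
The exponent in \eqref{Wbound} is optimal. If $W$ has compact support and $|W|\lesssim\dist(\cdot,\Gamma)^{-\beta}$ with $\beta<1$, then no solution satisfies \eqref{conclusion}; see Appendix~\ref{app}.
\end{remark}

\begin{remark}
Our potentials are built together with the solutions and depend on $M$, $E$, and $g$. We claim no stability, and we do not describe the solutions for negative times. We also do not settle whether grow-up can occur above the threshold when $V=0$.
\end{remark}

\subsection{Outline of the proof of Theorems~\ref{main} and~\ref{main2}}

Set $\lambda=1/g$. The solution in Theorem~\ref{main} is a tube of thickness $\lambda$ around $\Gamma$ with cross-section $Q_2$. The solution in Theorem~\ref{main2} is a shell of thickness $\lambda$ and radius $\lambda^{1/2}$ with cross-section $Q_1$. For $V=0$, both shapes are known to blow up in finite time: see Holmer--Roudenko \cite{HR11} and Zwiers \cite{Zwiers} for the circle, and Holmer--Perelman--Roudenko \cite{HPR} and Merle--Rapha\"el--Szeftel \cite{MRS} for the sphere.

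\subsubsection{Main difficulties}

The first obstacle is the virial identity. For $V=0$ it reads $\partial_t^2\|xu\|_{L^2}^2=24E_0(u)-4\|\nabla u\|_{L^2}^2$, so a concentrated solution is pulled inward by a force of size $\lambda^{-2}$. One fixed potential must balance this force at every scale. A potential of size $\dist(\cdot,\Gamma)^{-1}$ contributes only $O(\lambda^{-1})$ to the energy of a tube, but it exerts a force of the required size $\lambda^{-2}$.

The second obstacle is that the motion is very slow. Lower-order terms are known to change the speed of critical-mass blow-up \cite{LMR,Matsui}, and here they are much larger than the terms that produce the desired motion. They must be cancelled to high order.

The third obstacle is that the potential holds the tube in place only weakly. The linearized energy controls its displacement with a constant of order $\lambda$, and all errors in the energy estimate must be small on this weaker scale.

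\subsubsection{Strategy of the proof}

We prescribe $\lambda(t)$ and treat the potential as an unknown. At each order of a formal expansion, the solvability conditions then determine a new term of $V$ instead of a correction to the motion. Summing the expansion gives a potential and an approximate solution with error $O(\lambda^N)$ for every $N$. One additional term in $W$ gives the weak coercivity.

We then solve \eqref{NLSV} backward from times $t_n\to\infty$ and pass to the limit, as in Merle \cite{Merle}. The uniform estimates use a mixed energy--virial functional, an idea of Rapha\"el and Szeftel \cite{RS}. As in \cite{MRS,HPR}, the accuracy of the approximate solution lets us lose a fixed power of $\lambda$ in Gronwall's inequality. We use the conservation laws to replace the linearized energy by a linear functional of the remainder; exact mass and energy constraints play a related role in \cite{Chen}.

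\subsection{Organization of the paper}

Section~\ref{preli} contains the local theory and the facts we need about ground states. Section~\ref{exact} gives conditions under which an approximate solution is asymptotic to an exact one. We verify them for the circle in Section~\ref{circle} and for the sphere in Section~\ref{sphere}. Section~\ref{final} deduces the main theorems, and the appendix proves the optimality of \eqref{Wbound}.

\section{Preliminaries}\label{preli}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\ip fh=\Re\int f\bar h$, also for duality pairings. Given a rate $g$, set
\begin{equation}\label{kappa}
 \lambda=\frac1g,\qquad \kappa=-\frac{\lambda'}{\lambda}=\nu\lambda^\gamma,
\end{equation}
where $\gamma=1/\nu$ if $g=t^\nu$ and $\gamma=0$ if $g=e^{\nu t}$. We only consider large times. Thus $\kappa\lesssim1$, $\kappa'=-\gamma\kappa^2$, and $\int_t^\infty\lambda^N\lesssim\lambda(t)^{N-\gamma}$ for $N>\gamma$. The symbol $O(\lambda^\infty)$ means $O(\lambda^N)$ for every $N$. We fix a smooth even function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$, and $\chi=0$ on $[1,\infty)$.

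\subsection{Local theory}

Let $V=V_0+W$ with $V_0=a|x|^{-\mu}$, and set
\[
 \|f\|_{\lambda}^2=\|\nabla f\|_2^2+\int V_0|f|^2\,dx+\lambda^{-2}\|f\|_2^2 .
\]
We work in two settings. Each comes with an energy space $\HH$, normed by the above expression with $\lambda=1$, and a vector field $Z\in C_c^\infty(\R^3;\R^3)$.

\smallskip
\noindent\textbf{(C)} Here $a\geq0$ and $0<\mu\leq2$. Put $r=(x_1^2+x_2^2)^{1/2}$ and $\xi=(r-1,x_3)$, so that $|\xi|$ is the distance to the unit circle. The function $W=W(\xi)$ is even in $\xi_2$, supported in $|\xi|\leq\frac14$, smooth for $\xi\neq0$, and satisfies $|W|+|\xi\cdot\nabla_\xi W|\lesssim|\xi|^{-1}$. The space $\HH$ consists of the functions in $H^1(\R^3)$ that depend only on $\xi$ and are even in $\xi_2$. We take $Z=\tilde\chi(|\xi|)(\xi_1e_r+\xi_2e_3)$, where $\tilde\chi$ is smooth, equals $1$ on $[0,\frac12]$, and vanishes on $[\frac34,\infty)$.

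\smallskip
\noindent\textbf{(S)} Here $a=\frac13$ and $\mu=4$. The function $W$ is radial, compactly supported, smooth for $x\neq0$, and satisfies $|W|+|x\cdot\nabla W|\leq\frac12V_0$. The space $\HH$ consists of the radial $f\in H^1(\R^3)$ with $|x|^{-2}f\in L^2$. We take $Z=\frac12\chi(|x|)x$.

\smallskip
In setting (C), the identity $\dv_\xi(\xi/|\xi|)=|\xi|^{-1}$ and an integration by parts give
\begin{equation}\label{coulomb}
 \int_{|\xi|\leq3/4}\frac{|f|^2}{|\xi|}\,dx\lesssim\|f\|_2\|f\|_{H^1}\lesssim\lambda\|f\|_\lambda^2 ,\qquad 0<\lambda\le1.
\end{equation}
In both settings, $\int(|V|+|Z\cdot\nabla V|)|f|^2\lesssim\|f\|_{\HH}^2$.

\begin{proposition}[Well-posedness]\label{local}
In either setting, every $u_0\in\HH$ gives rise to a maximal solution $u\in C(I;\HH)\cap C^1(I;\HH^*)$. It conserves mass and energy, and it continues as long as its $\HH$ norm stays bounded. Solutions are unique in $L^\infty_{\mathrm{loc}}(I;\HH)$.
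\end{proposition}

\begin{proof}
In setting (C), $W\in L^{7/4}$. If $\mu<2$, then $V\in L^p+L^\infty$ for some $p>\frac32$, and the statement in $H^1$ is \cite[Theorem~4.3.1]{Caz}. If $\mu=2$, the same energy method applies with $-\Delta+V_0$ as the linear part and $Wu-|u|^2u$ as the nonlinearity; see \cite[Section~3.7]{Caz} and \cite{OSY}. The required uniqueness follows from the Strichartz estimates of \cite{BPST}. By uniqueness, the symmetries are preserved.

In setting (S), radial functions satisfy $\|f\|_\infty^2\leq2\int_0^\infty|f||f'|\,dr\lesssim\||x|^{-2}f\|_2\|\nabla f\|_2$. Hence $\HH$ is an algebra contained in $L^\infty$, and the statement follows by a contraction argument in $C(I;\HH)$.
\end{proof}

\subsection{Linearization near the ground states}

Let $k\in\{1,2\}$ and $q=Q_k$. On $\R^k$ set
\[
 L_+=-\Delta+1-3q^2,\qquad L_-=-\Delta+1-q^2,\qquad \Lambda=1+y\cdot\nabla .
\]
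Then $L_+\Lambda q=-2q$. For $\zeta=\zeta_1+i\zeta_2$ write $\ell(\zeta)=\ip{L_+\zeta_1}{\zeta_1}+\ip{L_-\zeta_2}{\zeta_2}$.

\begin{lemma}[\cite{Weinstein,Kwong}]\label{weinstein}
The function $q$ is Schwartz and strictly decreasing in $|y|$. The kernel of $L_-$ is spanned by $q$, and that of $L_+$ by the $\partial_jq$. Moreover, $L_-\geq0$, and $L_+\geq0$ on $q^\perp$.
\end{lemma}

If $f\perp q$ and $\ip{L_+f}{f}=0$, then $L_+f\in\R q$. Hence $f$ is a combination of $\Lambda q$ and the $\partial_jq$. The function $\Lambda q$ cannot appear when $k=1$, because $\ip{\Lambda q}{q}=(1-\frac k2)\|q\|_2^2$. Since $L_\pm$ are relatively compact perturbations of $1-\Delta$, it follows that
\begin{equation}\label{coercive}
 \ell(\zeta)\geq c\|\zeta\|_{H^1}^2-C\Bigl(\ip{\zeta_1}{q}^2+\ip{\zeta_2}{q}^2+\sum_j\ip{\zeta_1}{\partial_jq}^2+(k-1)\ip{\zeta_1}{\Lambda q}^2\Bigr).
\end{equation}

Our profiles in the plane are not smooth at the origin. For $k=2$ and $j\in\{0,2\}$, let $\YY_j$ be the Fr\'echet space of functions $f$, even in $y_2$, such that
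\[
 \langle y\rangle^n\Lambda^lf\in W^{j,3/2}(\R^2)\qquad\text{for all }n,l\geq0.
\]
By Sobolev embedding, $\YY_2$ is an algebra contained in $H^1\cap L^\infty$. The Laplacian maps $\YY_2$ to $\YY_0$. So does multiplication by any function that is homogeneous of degree at least $-1$, bounded on the unit circle, and even in $y_2$. For $k=1$, let $\YY_0=\YY_2$ be the Schwartz space.

\begin{lemma}\label{solve}
If $F\in\YY_0$ is real and orthogonal to $\ker L_\pm$, then $L_\pm f=F$ has a real solution $f\in\YY_2$.
\end{lemma}

\begin{proof}
This is standard for $k=1$, so let $k=2$. The Fredholm alternative gives a solution $f\in W^{2,3/2}$, which we may take even in $y_2$. It satisfies $(1-\Delta)f=F_1$, where $F_1=F+(2\pm1)q^2f$. The operator $(1-\Delta)^{-1}$ maps $\langle y\rangle^{-n}L^{3/2}$ to $\langle y\rangle^{-n}W^{2,3/2}$, which gives the bounds for $l=0$. Since $\Delta\Lambda=(\Lambda+2)\Delta$,
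\[
 (1-\Delta)\Lambda^lf=\Lambda^lF_1-\bigl[(\Lambda+2)^l-\Lambda^l\bigr]\Delta f .
\]
If the bounds hold up to order $l-1$, the right side lies in $\langle y\rangle^{-n}L^{3/2}$ for all $n$. The lemma follows by induction.
\end{proof}

\subsection{Asymptotic expansions}

For $\beta>0$ let $S_\beta=\{j+l\beta: j,l=0,1,2,\dots\}$. This set is closed under addition and has finitely many points in each bounded interval. For a smooth map $P$ from $(0,1]$ to a Fr\'echet space, $P\simeq\sum_{\alpha\in S_\beta}s^\alpha P_\alpha$ means that
\[
 (s\partial_s)^l\Bigl(P(s)-\sum_{\alpha<N}s^\alpha P_\alpha\Bigr)=O(s^N)
\]
in every seminorm, for all $l$ and $N$. By Borel's lemma, every formal series is the expansion of some $P$. Indeed, one may take $P=\sum\chi(s/s_\alpha)s^\alpha P_\alpha$ with $s_\alpha\to0$ fast enough.

\section{Virial identity and exact solutions}\label{exact}

Throughout this section we are in setting (C) or (S).

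\subsection{Virial identity}

Let $A=Z\cdot\nabla+\frac12\dv Z$, which is antisymmetric, and define
\begin{gather*}
 J(f)=\ip{iAf}{f},\\
 K(f)=2\Re\sum_{j,l}\int\partial_jZ_l\,\partial_jf\,\overline{\partial_lf}\,dx
 -\int\Bigl(\frac12\Delta\dv Z+Z\cdot\nabla V\Bigr)|f|^2\,dx .
\end{gather*}
Because $V$ is singular, we include a proof of the virial identity.

\begin{lemma}\label{virial}
Let $f\in C(I;\HH)\cap C^1(I;\HH^*)$ solve $i\partial_tf=Hf+F_1+F_2$, where $F_1\in C(I;L^2)$ and $F_2,AF_2\in C(I;\HH^*)$. Then
\[
 \frac{d}{dt}J(f)=-K(f)-2\ip{Af}{F_1}+2\ip{f}{AF_2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the flow of $Z$ and $T_sf=(\det D\varphi_s)^{1/2}f\circ\varphi_s$. This is a unitary group on $L^2$ with generator $A$. Since $Z$ vanishes on the singular set of $V$, the flow changes the distance to that set by a bounded factor when $|s|\le1$. Hence $T_s$ is also a strongly continuous group on $\HH$ and on $\HH^*$. The operator $A_s=(T_s-T_{-s})/2s$ is bounded on $\HH$, so
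\[
 \frac{d}{dt}\ip{iA_sf}{f}=-2\ip{A_sf}{Hf}-2\ip{A_sf}{F_1}+2\ip{f}{A_sF_2}.
\]
Put $h_s(f_1,f_2)=\ip{HT_sf_1}{T_sf_2}$. Then $2\ip{A_sf}{Hf}=s^{-1}(h_s-h_0)(f,T_{-s}f)$. After a change of variables, $h_s$ has coefficients that are smooth in $(s,x)$, apart from the potential $V\circ\varphi_{-s}$. The pointwise bounds on $Z\cdot\nabla V$ show that the forms $s^{-1}(h_s-h_0)$ are uniformly bounded on $\HH$. By dominated convergence, $2\ip{A_sf}{Hf}\to K(f)$. Now integrate in time and let $s\to0$.
\end{proof}

The same proof applies when $V=a|x|^{-\mu}$ with $\mu\leq2$, $\HH=H^1(\R^3)$, and $Z$ is any field in $C_c^\infty$ with $Z(0)=0$.

\subsection{Approximate solutions}

Let $\Phi(\tau)\in\HH$ and $\omega(\tau)\in\R$ be smooth functions of a large parameter $\tau$, with $\Phi(\tau)$ supported in a fixed ball. We evaluate $\lambda$ and $\kappa$ at $\tau$, and a prime denotes $\partial_\tau$. Set
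\begin{gather*}
 \RR=i\Phi'-(H+\omega)\Phi+|\Phi|^2\Phi,\qquad
 \LL f=(H+\omega)f-2|\Phi|^2f-\Phi^2\bar f,\\
 \Theta=\kappa^{-1}\Phi',\qquad \sigma=\|\Theta\|_2,\qquad
 \Psi_1=\Phi'-\kappa A\Phi,\qquad \Psi_2=\Theta'-\kappa A\Theta .
\end{gather*}
With $D=\partial_\tau-\kappa Z\cdot\nabla$, define the quadratic forms
\begin{align*}
 B(f)&=\ip{\LL f}{f}-\kappa J(f),\\
 B_1(f)&=\omega'\|f\|_2^2-\kappa'J(f)+\kappa K(f)
 -\int\bigl[2D(|\Phi|^2)|f|^2+\Re\bigl(D(\Phi^2)\bar f^{\,2}\bigr)\bigr]dx .
\end{align*}
The form $B_1$ is the derivative of $B$ along the linear flow $if'=\LL f$. We call $(\Phi,\omega)$ \emph{admissible} if the following hold as $\tau\to\infty$, for some $m\in\{0,1\}$.
\begin{itemize}
\item[(H1)] $\RR$, $\RR'$, and $A\RR$ are continuous and $O(\lambda^\infty)$ in $\HH^*$.
\item[(H2)] $\|\Phi\|_2\sim1$, $1\lesssim\sigma\lesssim\lambda^{-1}$, $\ip{\Phi}{i\Theta}=o(\sigma)$, $|\omega|+|\omega'|\lesssim\lambda^{-2}$, and
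\[
 \|\Phi\|_\lambda+\sigma^{-1}\|\Theta\|_\lambda+\|\Phi\|_\infty+\|D\Phi\|_\infty\lesssim\lambda^{-1}.
\]
\item[(H3)] $\|\Psi_1\|_2+\sigma^{-1}\|\Psi_2\|_2\lesssim\kappa\lambda^m$.
\item[(H4)] If $f\in\HH$ and $\ip f\Phi=\ip f{i\Phi}=\ip f\Theta=0$, then
\[
 \lambda^m\|f\|_\lambda^2+\kappa^{-1}|B_1(f)|\lesssim B(f).
\]
\end{itemize}
By (H2), the forms $\ip{\LL f}{f}$, $B$, and $B_1$ are uniformly bounded with respect to $\|\cdot\|_\lambda$. By (H1) and (H2),
\begin{equation}\label{flat}
 \partial_\tau M(\Phi)=2\ip{\RR}{i\Phi}=O(\lambda^\infty),\qquad
 \partial_\tau E_V(\Phi)=-\ip{\omega\Phi+\RR}{\Phi'}=O(\lambda^\infty).
\end{equation}
Hence $M(\Phi)$ and $E_V(\Phi)$ have finite limits $M_\infty$ and $E_\infty$.

\begin{proposition}\label{P:exact}
Let $(\Phi,\omega)$ be admissible and $\Omega'=\omega$. There is a solution $u\in C([T_0,\infty);\HH)$ of \eqref{NLSV}, for some $T_0$, such that $|x|u(t)\in L^2$, $M(u)=M_\infty$, $E_V(u)=E_\infty$, and
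\[
 \|u(t)-e^{i\Omega(t)}\Phi(t)\|_{\HH}\longrightarrow0\qquad\text{as }t\to\infty.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{P:exact}}

We choose a large integer $N$ and then a large time $T_0$. Let $t_n\to\infty$, and let $u_n$ be the solution with $u_n(t_n)=e^{i\Omega(t_n)}\Phi(t_n)$. All constants below are independent of $n$. For $t\leq t_n$ close to $t_n$, we write
\begin{equation}\label{decomp}
 u_n(t)=e^{i\theta(t)}\bigl[\Phi(\tau(t))+\eps(t)\bigr],\qquad \ip{\eps}{i\Phi}=\ip{\eps}{\Theta}=0,
\end{equation}
with $C^1$ parameters satisfying $\tau(t_n)=t_n$ and $\theta(t_n)=\Omega(t_n)$. Consider the largest interval in $[T_0,t_n]$ ending at $t_n$ on which \eqref{decomp} holds with
\begin{equation}\label{boot}
 \|\eps\|_\lambda\leq\lambda^N,\qquad|\tau(t)-t|\leq1 .
\end{equation}
Here $\lambda=\lambda(\tau(t))\sim\lambda(t)$. Step~1 shows that the Jacobian of the two orthogonality conditions is invertible under \eqref{boot}. So the implicit function theorem provides \eqref{decomp}, and continues it as long as \eqref{boot} holds.

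\emph{Step 1: modulation equations.}
Put $p_1=\dot\tau-1$ and $p_2=\dot\theta-\omega$, where a dot denotes $d/dt$. Then
\begin{equation}\label{epseq}
 i\dot\eps=\LL\eps-G+p_2(\Phi+\eps)-ip_1\kappa\Theta-\RR,\qquad
 G=2|\eps|^2\Phi+\eps^2\bar\Phi+|\eps|^2\eps ,
\end{equation}
and $\|G\|_2\lesssim\lambda^{-1}\|\eps\|_\lambda^2$ by Sobolev embedding. Differentiating the orthogonality conditions gives
\[
 \ip{i\dot\eps}{\Phi}=(1+p_1)\kappa\ip{\eps}{i\Theta},\qquad
 \sigma^{-1}\ip{i\dot\eps}{i\Theta}=-(1+p_1)\sigma^{-1}\ip{\eps}{\Theta'} .
\]
Note that $\|\Theta'\|_2\leq\|\Psi_2\|_2+\kappa\|A\Theta\|_2\lesssim\sigma\lambda^{-1}$. Inserting \eqref{epseq}, we obtain a linear system for $(p_2,\kappa\sigma p_1)$. By (H2) and \eqref{boot}, its matrix is $\operatorname{diag}(\|\Phi\|_2^2,-1)+o(1)$. Its right side is controlled by (H1), (H2), and the boundedness of $\LL$. Therefore
\begin{equation}\label{mod}
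 |p_2|+\kappa\sigma|p_1|\lesssim\lambda^{-1}\|\eps\|_\lambda+O(\lambda^\infty),
\end{equation}
with a constant independent of $N$. In particular $|p_1|\lesssim\lambda^{N-1-\gamma}$, so $\frac12\leq\dot\tau\leq\frac32$.

\emph{Step 2: the conservation laws.}
Call a quantity \emph{negligible} if it is $O(\lambda^{5N/2})$, and write $\approx$ for equality up to negligible terms. For large $N$, a term that is at least cubic in $(\eps,p_1,p_2)$ is negligible if its coefficient is bounded by a fixed power of $\lambda^{-1}$.

We have $M(u_n)=M(\Phi(t_n))$ and $E_V(u_n)=E_V(\Phi(t_n))$. By \eqref{flat}, the mass and energy of $\Phi+\eps$ therefore differ from those of $\Phi$ by $O(\lambda^\infty)$. Expanding $M$ and $2E_V+\omega M$ around $\Phi$, we find
\begin{equation}\label{cons}
 2\ip{\Phi}{\eps}+\|\eps\|_2^2=O(\lambda^\infty),\qquad
 2\ip{i\Phi'}{\eps}+\ip{\LL\eps}{\eps}\approx0 .
\end{equation}
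In particular $\ip{i\Phi'}{\eps}=O(\lambda^{2N})$, and
\[
 \mathcal F:=-2\ip{i\Phi'}{\eps}-\kappa J(\eps)\approx B(\eps).
\]
By (H2) and \eqref{flat}, the Gram matrix of the $L^2$-normalized vectors $\Phi$, $i\Phi$, $\Theta$ tends to the identity. So the orthogonal projection $\tilde\eps$ of $\eps$ onto the subspace in (H4) satisfies $\|\eps-\tilde\eps\|_\lambda\lesssim\lambda^{-1}|\ip{\eps}{\Phi}|\lesssim\lambda^{2N}$. Applying (H4) to $\tilde\eps$ gives
\begin{equation}\label{Fcoercive}
 \lambda^m\|\eps\|_\lambda^2+\kappa^{-1}|B_1(\eps)|\lesssim|\mathcal F|+O(\lambda^{5N/2}).
\end{equation}

\emph{Step 3: the derivative of $\mathcal F$.}
We have
\[
 \frac{d}{dt}\bigl(-2\ip{i\Phi'}{\eps}\bigr)=-2(1+p_1)\ip{i\Phi''}{\eps}+2\ip{\Phi'}{i\dot\eps}.
\]
Insert \eqref{epseq} and $i\Phi''=\LL\Phi'+\omega'\Phi+\RR'$. The terms $\ip{\LL\Phi'}{\eps}$ cancel. Since $\ip{\Phi'}{\eps}=0$ and $\ip{\Phi'}{\Phi}=O(\lambda^\infty)$, the first identity in \eqref{cons} yields
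\[
 \frac{d}{dt}\bigl(-2\ip{i\Phi'}{\eps}\bigr)\approx\omega'\|\eps\|_2^2
 -\int\bigl[2(|\Phi|^2)'|\eps|^2+\Re\bigl((\Phi^2)'\bar\eps^2\bigr)\bigr]dx-2p_1\ip{i\Phi''}{\eps}.
\]
Next apply Lemma~\ref{virial} to \eqref{epseq}, with $F_2=-\RR$. We use $\ip{A\eps}{\eps}=0$, $2\Re(\bar\eps A\eps)=\dv(Z|\eps|^2)$, and $2\eps A\eps=\dv(Z\eps^2)$. This gives
\begin{align*}
 \frac{d}{dt}\bigl(-\kappa J(\eps)\bigr)\approx{}&-\kappa'J(\eps)+\kappa K(\eps)
 +\kappa\int\bigl[2Z\cdot\nabla(|\Phi|^2)|\eps|^2+\Re\bigl(Z\cdot\nabla(\Phi^2)\bar\eps^2\bigr)\bigr]dx\\
 &-2p_2\ip{\kappa A\Phi}{\eps}+2p_1\ip{i\kappa A\Phi'}{\eps}.
\end{align*}
Now $-\ip{\kappa A\Phi}{\eps}=\ip{\Psi_1}{\eps}$ and $\Phi''-\kappa A\Phi'=\kappa\Psi_2-\gamma\kappa\Phi'$. The product $p_1\ip{i\Phi'}{\eps}$ is negligible by Step~2. Adding the two formulas, we obtain
\[
 \dot{\mathcal F}\approx B_1(\eps)+2p_2\ip{\Psi_1}{\eps}-2\kappa p_1\ip{i\Psi_2}{\eps}.
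\]
By \eqref{mod}, (H3), and $\|\eps\|_2\leq\lambda\|\eps\|_\lambda$, the last two terms are $O(\kappa\lambda^m\|\eps\|_\lambda^2)+O(\lambda^\infty)$. With \eqref{Fcoercive}, this gives
\begin{equation}\label{gronwall}
 |\dot{\mathcal F}|\leq C_1\kappa|\mathcal F|+O(\lambda^{5N/2}),
\end{equation}
where $C_1$ does not depend on $N$.

\emph{Step 4: closing the bootstrap.}
Use $\lambda=\lambda(\tau(t))$ as the variable. Then \eqref{gronwall} implies $|\lambda\,d\mathcal F/d\lambda|\leq2C_1|\mathcal F|+O(\lambda^{5N/2-\gamma})$, and $\mathcal F=0$ at the smallest value $\lambda(t_n)$. If $5N/2-\gamma>2C_1$, Gronwall's inequality gives $|\mathcal F|\lesssim\lambda^{5N/2-\gamma}$. By \eqref{Fcoercive} and integration of \eqref{mod},
\[
 \|\eps\|_\lambda^2\lesssim\lambda^{5N/2-\gamma-1},\qquad
 |\tau-t|\lesssim\lambda^{N-1-2\gamma},\qquad
 |\theta-\Omega(t)|\lesssim\lambda^{N-3-3\gamma}.
\]
For large $N$ and $T_0$, this strictly improves \eqref{boot}. By Proposition~\ref{local}, $u_n$ exists on all of $[T_0,t_n]$, and there
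\begin{equation}\label{uniform}
 \|u_n(t)-e^{i\Omega(t)}\Phi(t)\|_{\HH}\leq\lambda(t)^{N/2}.
\end{equation}

\emph{Step 5: passing to the limit.}
Suppose that $\Phi$ is supported in $|x|\leq R$, and let $\psi_j=\min\{(|x|-R)_+,j\}$. The local conservation of mass and \eqref{uniform} give
\[
 \Bigl|\frac{d}{dt}\|\psi_ju_n\|_2^2\Bigr|\leq4\|\psi_ju_n\|_2\|\nabla u_n\|_{L^2(|x|>R)}\leq4\lambda^{N/2}\|\psi_ju_n\|_2 .
\]
Since $\psi_ju_n(t_n)=0$, letting $j\to\infty$ shows that $\||x|u_n(t)\|_2$ is uniformly bounded. On compact time intervals, $u_n$ is bounded in $L^\infty\HH$ and $\partial_tu_n$ is bounded in $L^\infty\HH^*$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C_{\mathrm{loc}}([T_0,\infty);L^2)$ to a solution $u\in L^\infty_{\mathrm{loc}}\HH$. The limit has finite variance and satisfies \eqref{uniform}. By Proposition~\ref{local}, it is continuous in $\HH$ and conserves mass and energy. Finally, \eqref{uniform} and (H2) give
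\[
 |M(u)-M(\Phi(t))|+|E_V(u)-E_V(\Phi(t))|\lesssim\lambda(t)^{N/2-3}\longrightarrow0.
\]
This proves Proposition~\ref{P:exact}.\qed

\section{Concentration on a circle}\label{circle}

In this section we use the coordinates of setting (C), and $q=Q_2$. We denote by $\vartheta$ the polar angle of $\xi$, or of $y=\xi/\lambda$. For a family $P=P_\lambda(y)$ supported in $|y|\leq1/(2\lambda)$, set
\[
 [P](x)=r^{-1/2}\lambda^{-1}P_\lambda(\xi/\lambda).
\]
We have $\dv Z=2+\xi_1/r$ for $|\xi|\leq\frac12$, and $\partial_\tau=-\kappa\lambda\partial_\lambda$. Hence
\begin{equation}\label{bracket}
 \|[P]\|_2^2=2\pi\|P\|_2^2,\qquad [P]'=\kappa[(\Lambda-\lambda\partial_\lambda)P],\qquad A[P]=[\Lambda P].
\end{equation}
Let $c\in\R$; this constant will adjust the energy. We take $\Phi=[P]$ and $\omega=\lambda^{-2}-c$, and put $U=V-\frac1{4r^2}-c$. Since $\Delta(r^{-1/2}f)=r^{-1/2}(\Delta_\xi f+\frac1{4r^2}f)$, we find $\RR=\lambda^{-2}[\NN]$, where
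\begin{equation}\label{Ncircle}
 \NN=i\nu\lambda^{2+\gamma}(\Lambda-\lambda\partial_\lambda)P+\Delta P-P+\frac{|P|^2P}{1+\lambda y_1}-\lambda^2U(\lambda y)P .
\end{equation}

\subsection{The formal expansion}

We look for formal series $P=q+\sum\lambda^\alpha P_\alpha$ and $U=\sum U_\alpha$, indexed by $\alpha\in S_{2+\gamma}\setminus\{0\}$. Here $P_\alpha\in\YY_2$ and
\[
 U_1=\frac{c_1+d_1\cos\vartheta+\cos2\vartheta}{|\xi|},\qquad
 U_\alpha=|\xi|^{\alpha-2}(c_\alpha+d_\alpha\cos\vartheta)\quad(\alpha\geq2),
\]
with real $c_\alpha,d_\alpha$. Thus $\lambda^2U(\lambda y)=\sum\lambda^\alpha U_\alpha(y)$. After expanding $(1+\lambda y_1)^{-1}$, the expression \eqref{Ncircle} is a formal series with coefficients in $\YY_0$.

\begin{lemma}\label{formalC}
The coefficients can be chosen so that $\NN=0$ and $\|P\|_2^2=\|q\|_2^2$ as formal series. Moreover, $c_1=0$, $P_1$ is real, and
\begin{equation}\label{P1}
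 L_+P_1=-y_1q^3-U_1q .
\end{equation}
\end{lemma}

\begin{proof}
Define the formal series
\[
 e=\frac12\int\bigl(|\nabla P|^2+\lambda^2U(\lambda y)|P|^2\bigr)dy-\frac14\int\frac{|P|^4}{1+\lambda y_1}\,dy .
\]
For any choice of coefficients, integration by parts gives
\begin{align}
 \ip{\NN}{iP}&=-\tfrac12\nu\lambda^{2+\gamma}\,\lambda\partial_\lambda\|P\|_2^2,\label{massid}\\
 \ip{\NN}{(\Lambda-\lambda\partial_\lambda)P}&=(\lambda\partial_\lambda-2)e+\tfrac12\lambda\partial_\lambda\|P\|_2^2 .\label{energyid}
\end{align}
These are the identities in \eqref{flat}, written in rescaled variables.

We argue by induction on $\alpha$, starting from $P=q$ and $U=|\xi|^{-1}\cos2\vartheta$. Suppose that the coefficients of index less than $\alpha$ have been chosen, and the others set to zero, so that
\[
 \NN=\lambda^\alpha F+\cdots,\qquad\|P\|_2^2=\|q\|_2^2+m_\alpha\lambda^\alpha+\cdots,
\]
where the dots denote terms of higher order. Introducing $P_\alpha,c_\alpha,d_\alpha$ replaces $F$ and $m_\alpha$ by
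\[
 F-|y|^{\alpha-2}(c_\alpha+d_\alpha\cos\vartheta)q-L_+\Re P_\alpha-iL_-\Im P_\alpha
 \qquad\text{and}\qquad m_\alpha+2\ip{P_\alpha}{q}.
\]
We must make both vanish.

The right side of \eqref{massid} has order greater than $\alpha$. Hence $\ip{\Im F}{q}=0$, and Lemma~\ref{solve} provides $\Im P_\alpha$. Next,
\[
 \ip{|y|^{\alpha-2}q}{\partial_1q}=0,\qquad
 \ip{|y|^{\alpha-2}q\cos\vartheta}{\partial_1q}=\int|y|^{\alpha-2}\cos^2\vartheta\;q\,\partial_{|y|}q\,dy<0 .
\]
So there is a unique $d_\alpha$ for which the equation for $\Re P_\alpha$ is solvable, whatever the value of $c_\alpha$. Since $L_+\Lambda q=-2q$, its solution satisfies
\[
 2\ip{P_\alpha}{q}=-\ip{F}{\Lambda q}+c_\alpha\,\frac{2-\alpha}{2}\int|y|^{\alpha-2}q^2\,dy .
\]
If $\alpha\neq2$, we choose $c_\alpha$ so that this equals $-m_\alpha$.

If $\alpha=2$, we take $c_2=0$, and the mass condition holds automatically; a resonance is removed in the same way in \cite{HPR}. Indeed, $\NN$ now has order greater than $2$, and $(\lambda\partial_\lambda-2)e$ never has a $\lambda^2$ term. By \eqref{energyid}, $\|P\|_2^2$ has no $\lambda^2$ term either. This completes the induction.

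For $\alpha=1$ we have $m_1=0$ and $F=-y_1q^3-|y|^{-1}q\cos2\vartheta$. This function is real and orthogonal to radial functions. Hence $c_1=0$, and we may take $P_1$ real.
\end{proof}

\subsection{The potential and the approximate solution}

Apply Borel's lemma in the variable $|\xi|$, with values in $C^\infty(\mathbb S^1)$, to $|\xi|^2\sum U_\alpha$. We obtain a real function $U_*$, smooth on $0<|\xi|\leq1$ and even in $\xi_2$, such that
\begin{equation}\label{Ustar}
 \Bigl|(\xi\cdot\nabla)^l\Bigl(U_*-\sum_{\alpha<N}U_\alpha\Bigr)\Bigr|\lesssim_{l,N}|\xi|^{N-2}.
\end{equation}
For $0<\delta\leq\frac14$, define
\begin{equation}\label{Wcircle}
 W=\chi(|\xi|/\delta)\Bigl(U_*+\frac1{4r^2}-V_0+c\Bigr).
\end{equation}
Then we are in setting (C), and $|W|\leq C|\xi|^{-1}$ with $C$ independent of $\delta$. The function $U=V-\frac1{4r^2}-c$ equals $U_*$ near $\xi=0$, so it also satisfies \eqref{Ustar} on $|\xi|\leq\frac12$. From now on, constants may depend on $\delta$ and $c$.

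Borel's lemma also gives $P_\lambda\simeq q+\sum\lambda^\alpha P_\alpha$ in $\YY_2$. Multiplication by $\chi(4\lambda|y|)$ does not change this expansion. We may therefore assume that $\Phi=[P]$ is supported in $|\xi|\leq\frac14$. Note that $\Phi$ does not depend on $\delta$ or $c$.

\begin{proposition}\label{admC}
The pair $(\Phi,\omega)$ is admissible with $m=1$.
\end{proposition}

\begin{proof}[Proof of \textup{(H1)--(H3)}]
On the support of $P$, the remainders of order $N$ in the expansions of $\lambda^2U(\lambda y)$ and $(1+\lambda y_1)^{-1}$ are $O(\lambda^N\langle y\rangle^N)$ for $N\geq2$. The same holds after applying powers of $y\cdot\nabla$ and $\lambda\partial_\lambda$. By Lemma~\ref{formalC}, $\NN\simeq0$ in $\YY_0$. Since $L^{3/2}(\R^3)\subset H^{-1}(\R^3)$, (H1) follows from \eqref{bracket}.

We have $\Theta=[\tilde P]$, where $\tilde P=(\Lambda-\lambda\partial_\lambda)P=\Lambda q+O(\lambda)$ in $\YY_2$. Thus $\sigma\sim1$ and $\ip{\Phi}{i\Theta}=O(\lambda)$. By \eqref{bracket},
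\[
 \Psi_1=-\kappa[\lambda\partial_\lambda P],\qquad\Psi_2=-\kappa[\lambda\partial_\lambda\tilde P].
\]
Both $\lambda\partial_\lambda P$ and $\lambda\partial_\lambda\tilde P$ are $O(\lambda)$ in $\YY_2$, which gives (H3). Also,
\begin{equation}\label{DPhi}
 D\Phi-\kappa\Phi=\Psi_1+\frac{\kappa\xi_1}{2r}\Phi=O(\kappa)\qquad\text{in }L^\infty.
\end{equation}
The remaining bounds in (H2) follow by scaling.
\end{proof}

\subsection{Coercivity}

It remains to prove (H4). This is where the term $\cos2\vartheta$ in $U_1$ is needed.

\begin{proof}[Proof of \textup{(H4)}]
Let $f$ be orthogonal to $\Phi$, $i\Phi$, and $\Theta$. Choose smooth functions $\chi_1,\chi_2$ of $|\xi|$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $|\xi|\leq\frac14$, and $\chi_2=1$ for $|\xi|\geq\frac12$. Put
\[
 X(f)=\lambda\|f\|_\lambda^2+\lambda^{-2}\|\Im f\|_2^2+\|\chi_2f\|_\lambda^2 .
\]
We first show that
\begin{equation}\label{LX}
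 \ip{\LL f}{f}\gtrsim X(f).
\end{equation}

Write $\chi_1f=[\zeta]$, where $\zeta\in H^1(\R^2)$ is even in $y_2$. Then $\|f\|_\lambda^2\sim\lambda^{-2}\|\zeta\|_{H^1}^2+\|\chi_2f\|_\lambda^2$. The localization error is $O(\|f\|_2^2)$, the function $U-U_1$ is bounded on $|\xi|\le\frac12$, and $P=q+\lambda P_1+O(\lambda^2)$ in $\YY_2$. Therefore
\begin{equation}\label{split}
 \ip{\LL f}{f}=2\pi\lambda^{-2}\bigl(\ell(\zeta)+\lambda\ell_1(\zeta)\bigr)+\|\chi_2f\|_\lambda^2+O(\lambda^2\|f\|_\lambda^2),
\end{equation}
where
\[
 \ell_1(\zeta)=\int\bigl[U_1|\zeta|^2+(y_1q^2-2qP_1)(3\zeta_1^2+\zeta_2^2)\bigr]dy
\]
is a bounded form on $H^1(\R^2)$.

We evaluate $\ell_1$ on the null direction $\partial_1q$ of $\ell$. Differentiating $L_+\partial_1q=0$ gives $L_+\partial_1^2q=6q(\partial_1q)^2$. By \eqref{P1},
\[
 -6\int qP_1(\partial_1q)^2\,dy=\int(y_1q^3+U_1q)\,\partial_1^2q\,dy .
\]
Terms that are odd in $y_1$ integrate to zero. Write $q^2=w(\rho)$ with $\rho=|y|$, so that $\partial_1^2w=\frac12\Delta w+\frac12(w_{\rho\rho}-w_\rho/\rho)\cos2\vartheta$. Since $\int_0^\infty w_{\rho\rho}\,d\rho=0$, we obtain
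\begin{equation}\label{positive}
 \ell_1(\partial_1q)=\frac12\int\frac{\cos2\vartheta}{|y|}\,\partial_1^2(q^2)\,dy
 =-\frac\pi4\int_0^\infty\frac{w_\rho}{\rho}\,d\rho=:h>0 .
\end{equation}

Decompose $\zeta=s\,\partial_1q+\zeta^\perp$ with $s\in\R$ and $\ip{\zeta^\perp}{\partial_1q}=0$. The orthogonality conditions on $f$ show that the pairings of $\zeta^\perp$ with $q$, $iq$, and $\Lambda q$ are $O(\lambda\|\zeta\|_2)$. Its pairing with $\partial_2q$ vanishes by symmetry. Since $\ell(\zeta)=\ell(\zeta^\perp)$, \eqref{coercive} and \eqref{positive} give, for some $c_0>0$ and small $\lambda$,
\begin{align*}
 \ell(\zeta)+\lambda\ell_1(\zeta)
 &\geq c_0\|\zeta^\perp\|_{H^1}^2+\lambda hs^2-C\lambda\bigl(|s|+\|\zeta^\perp\|_{H^1}\bigr)\|\zeta^\perp\|_{H^1}-C\lambda^2\|\zeta\|_2^2\\
 &\gtrsim\|\zeta^\perp\|_{H^1}^2+\lambda s^2 .
\end{align*}
As $\Im\zeta=\Im\zeta^\perp$, this and \eqref{split} prove \eqref{LX}.

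Next,
\[
 |J(f)|=2|\ip{A\Re f}{\Im f}|\lesssim\|f\|_\lambda\|\Im f\|_2\lesssim\lambda^{1/2}X(f).
\]
Hence $B(f)\sim\ip{\LL f}{f}\gtrsim X(f)\geq\lambda\|f\|_\lambda^2$.

Finally, we have $\omega'=2\kappa(\omega+c)$. By \eqref{DPhi}, $D(\Phi^2)-2\kappa\Phi^2$ and $D(|\Phi|^2)-2\kappa|\Phi|^2$ are $O(\kappa\lambda^{-1})$ in $L^\infty$. Therefore
\[
 B_1(f)-2\kappa\ip{\LL f}{f}=\kappa\bigl(K(f)-2\ip{Hf}{f}\bigr)-\kappa'J(f)+O(\kappa\lambda^{-1}\|f\|_2^2).
\]
On $|\xi|\leq\frac12$, the gradient terms in $K(f)-2\ip{Hf}{f}$ cancel, because $f$ depends only on $\xi$ and $Z\cdot\nabla=\xi\cdot\nabla_\xi$ there. The other terms on this set are $O(\lambda\|f\|_\lambda^2)$ by \eqref{coulomb}. The contribution of $|\xi|\geq\frac12$ is $O(\|\chi_2f\|_\lambda^2)$. So the right side is $O(\kappa X(f))$, and $|B_1(f)|\lesssim\kappa B(f)$.
\end{proof}

\section{Concentration on a contracting sphere}\label{sphere}

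We now turn to setting (S). In this section $r=|x|$ and $q=Q_1=\sqrt2\operatorname{sech}$, so that $\int q^2=4$ and $\int q^4=\frac{16}3$. Set
\[
 \rho=\lambda^{1/2},\qquad y=\frac{r-\rho}{\rho^2},\qquad[P](x)=\frac{P_\rho(y)}{r\rho},\qquad
 \mathcal T=\partial_y+\rho\,(1+2y\partial_y-\rho\partial_\rho).
\]
Then $\|[P]\|_2^2=4\pi\|P\|_2^2$. If $P$ is supported in $|y|\leq1/(2\rho)$ and $\rho$ is small, then
\begin{equation}\label{bracketS}
 [P]'=\frac{\kappa}{2\rho}[\mathcal TP],\qquad
 [P]'-\kappa A[P]=\frac\kappa2\Bigl[\Bigl(\frac12+y\partial_y-\rho\partial_\rho\Bigr)P\Bigr].
\end{equation}
We take $\Phi=[P]$ and $\omega=\rho^{-4}d(\rho)-V(\rho)$, with a real function $d$ to be chosen. Since $\Delta(f/r)=f_{rr}/r$, we have $\RR=\lambda^{-2}[\NN]$, where now
\[
 \NN=\frac{i\nu}2\rho^{3+2\gamma}\,\mathcal TP+\partial_y^2P-d(\rho)P+\frac{|P|^2P}{(1+\rho y)^2}-\rho^4\bigl(V(\rho+\rho^2y)-V(\rho)\bigr)P .
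\]

\subsection{The formal expansion}

We look for formal series, indexed by $\alpha\in S_{3+2\gamma}\setminus\{0\}$, of the form
\[
 P=q+\sum\rho^\alpha P_\alpha,\qquad d=1+\sum d_\alpha\rho^\alpha,\qquad \partial_rV=\sum c_\alpha r^{\alpha-6},
\]
with Schwartz functions $P_\alpha$ and real $c_\alpha,d_\alpha$. Then
\[
 \rho^4\bigl(V(\rho+\rho^2y)-V(\rho)\bigr)=\sum c_\alpha\rho^\alpha\int_0^y(1+\rho s)^{\alpha-6}\,ds,
\]
which we expand in powers of $\rho$ with polynomial coefficients.

\begin{lemma}\label{formalS}
The coefficients can be chosen so that $\NN=0$ and $\|P\|_2^2=4$ as formal series. Moreover, $c_1=-\frac43$ and $c_2=0$.
\end{lemma}

\begin{proof}
We use the same induction and notation as in Lemma~\ref{formalC}. At order $\alpha$ we must solve
\[
 L_+\Re P_\alpha=\Re F-c_\alpha yq-d_\alpha q,\qquad L_-\Im P_\alpha=\Im F,\qquad 2\ip{P_\alpha}{q}=-m_\alpha .
\]
The identity $\ip{\NN}{iP}=-\frac\nu4\rho^{4+2\gamma}\rho\partial_\rho\|P\|_2^2$ shows that $\ip{\Im F}{q}=0$, so the second equation is solvable. Since $\ip{yq}{\partial_yq}=-2$, the first is solvable exactly when $c_\alpha=-\frac12\ip{F}{\partial_yq}$. Its solution satisfies $2\ip{P_\alpha}{q}=-\ip{F}{\Lambda q}+2d_\alpha$, so the third equation determines $d_\alpha$.

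For $\alpha=1$ we have $F=-2yq^3$ and $m_1=0$. Hence $c_1=-\frac14\int q^4=-\frac43$, $d_1=0$, and $P_1$ can be taken real and odd. For $\alpha=2$ the function $F$ is then even, so $c_2=0$.
\end{proof}

\subsection{The potential and the approximate solution}

The term $c_1r^{-5}$ is the derivative of $V_0=\frac13r^{-4}$. By Borel's lemma there is a smooth real function $W_*$ on $(0,1]$ with $r^6\partial_rW_*\simeq\sum_{\alpha\geq3}c_\alpha r^\alpha$. It satisfies $|W_*|+|r\partial_rW_*|\lesssim r^{-2}$. For $c\in\R$, define
\begin{equation}\label{Wsphere}
 W=\chi(r/\delta)(W_*+c).
\end{equation}
Then $|W|+|r\partial_rW|\leq Cr^{-2}\mathbf 1_{\{r\leq\delta\}}$, with $C$ independent of $\delta$. For small $\delta$ we are therefore in setting (S). In particular, $V>0$ and $r\partial_rV<0$.

We also choose $d(\rho)$ and $P_\rho$ with the expansions of Lemma~\ref{formalS}. After multiplying by $\chi(2\rho y)$, we may assume that $\Phi=[P]$ is supported in $\frac\rho2\leq r\leq\frac{3\rho}2$. Again $\Phi$ does not depend on $\delta$ or $c$.

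\begin{proposition}\label{admS}
The pair $(\Phi,\omega)$ is admissible with $m=0$.
\end{proposition}

\begin{proof}
On the support of $P$, the remainders in the expansions of the coefficients of $\NN$ grow at most polynomially in $y$. So $\NN\simeq0$ in the Schwartz space, which gives (H1). We have $\Theta=\frac1{2\rho}[\mathcal TP]$ and $\mathcal TP=\partial_yq+O(\rho)$. Hence $\sigma\sim\rho^{-1}$ and $\ip{\Phi}{i\Theta}=O(1)$. The second identity in \eqref{bracketS}, applied to $P$ and to $\rho^{-1}\mathcal TP$, gives (H3). Moreover, $D\Phi=\Psi_1+\frac34\kappa\Phi$, and
\begin{equation}\label{Sbounds}
 \lambda^2\omega\to\tfrac23,\qquad|\omega'|\lesssim\kappa\lambda^{-2},\qquad\|D\Phi\|_\infty\lesssim\kappa\lambda^{-1}.
\end{equation}
The rest of (H2) follows by scaling, since $V_0\sim\lambda^{-2}$ on the support of $\Phi$.

By \eqref{Sbounds}, $|B_1(f)|\lesssim\kappa\|f\|_\lambda^2$ for all $f\in\HH$. Also $|J(f)|\lesssim\lambda\|f\|_\lambda^2$. To prove (H4), it is thus enough to show that $\ip{\LL f}{f}\gtrsim\|f\|_\lambda^2$ when $f$ is orthogonal to $\Phi$, $i\Phi$, and $\Theta$.

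Write $f=[\zeta]$, where $\zeta\in H^1(\R)$ vanishes for $y\leq-1/\rho$. Then
\begin{align*}
 \frac{\lambda^2}{4\pi}\|f\|_\lambda^2&=\int\bigl[|\partial_y\zeta|^2+(1+\lambda^2V_0)|\zeta|^2\bigr]dy,\\
 \frac{\lambda^2}{4\pi}\ip{\LL f}{f}&=\int\bigl[|\partial_y\zeta|^2+\lambda^2(V+\omega)|\zeta|^2-q^2(3\zeta_1^2+\zeta_2^2)\bigr]dy+o(1)\|\zeta\|_2^2 .
\end{align*}
Take a partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|y|\leq\rho^{-1/2}$, $\chi_1=0$ for $|y|\geq2\rho^{-1/2}$, and $|\partial_y\chi_j|\lesssim\rho^{1/2}$. The localization error is $o(1)\|\zeta\|_2^2$.

On the support of $\chi_2$, we have $q=o(1)$ and $\lambda^2(V+\omega)\geq\frac12(1+\lambda^2V_0)$. So the form is coercive on $\chi_2\zeta$. On the support of $\chi_1$, we have $\lambda^2V_0\lesssim1$ and $\lambda^2(V+\omega)=1+o(1)$. So its value on $\chi_1\zeta$ is $\ell(\chi_1\zeta)+o(1)\|\zeta\|_2^2$. By the orthogonality conditions, the pairings of $\chi_1\zeta$ with $q$, $iq$, and $\partial_yq$ are $o(1)\|\zeta\|_2$. The claim now follows from \eqref{coercive} with $k=1$.
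\end{proof}

\section{Proof of the main results}\label{final}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
If $u$ solves \eqref{NLSV} and $R>0$, then $R^{-1}u(t/R^2,x/R)$ solves the equation with potential $R^{-2}V(x/R)$. Its mass is $RM(u)$ and its energy is $E_V(u)/R$. This scaling replaces $a$ by $aR^{\mu-2}$ and, up to constant factors, maps the set of rates onto itself. We may therefore assume that $M=2\pi\|Q_2\|_2^2$ in Theorem~\ref{main}, and that $M=16\pi$, $a=\frac13$ in Theorem~\ref{main2}.

Define $W$ by \eqref{Wcircle} in the first case and by \eqref{Wsphere} in the second. We have already checked that $V=V_0+W$ has the stated properties. By Propositions~\ref{admC} and~\ref{admS}, $(\Phi,\omega)$ is admissible, and $M_\infty=M$.

The profile $\Phi$ does not depend on $c$ or $\delta$. Its $L^2$ norm outside any fixed neighborhood of the circle, respectively of the origin, is $O(\lambda^\infty)$. Consequently
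\[
 E_\infty=E_*+\tfrac12cM,
\]
where $E_*$ is independent of $c$ and $\delta$. We choose $c$ so that $E_\infty=E$, and then take $\delta$ as small as we wish.

Proposition~\ref{P:exact} gives a solution $u$ on $[T_0,\infty)$ with mass $M$, energy $E$, and finite variance, such that $u-e^{i\Omega}\Phi\to0$ in $H^1$. Hence $\lambda(t)^2\|\nabla u(t)\|_2^2$ tends to $2\pi\|\nabla Q_2\|_2^2$ in the first case and to $4\pi\|\partial_yQ_1\|_2^2$ in the second. The statements about concentration follow from the form of $\Phi$. Finally we translate time by $T_0$, which changes the limit in \eqref{conclusion} only by a positive factor.
\end{proof}

\appendix
\section{Finite-variance solutions for less singular potentials}\label{app}

Here we use Glassey's argument \cite{Glassey} to show that the exponent in \eqref{Wbound} cannot be lowered. No symmetry is assumed.

\begin{proposition}
Let $V=a|x|^{-\mu}+W$ with $a\geq0$ and $0<\mu\leq2$. Suppose that $W$ is real and compactly supported, and that $|W|\lesssim\dist(\cdot,\Gamma)^{-\beta}$ for a circle $\Gamma$ and some $0<\beta<1$. Then every forward-global $H^1$ solution of \eqref{NLSV} with $|x|u(0)\in L^2$ satisfies
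\[
 \limsup_{T\to\infty}\frac1T\int_0^T\|\nabla u(t)\|_2^2\,dt<\infty .
\]
\end{proposition}

\begin{proof}
Fix $2<p<2/\beta$. On a disc of radius $s$ that is normal to $\Gamma$ and centered on it, $W$ has $L^p$ norm $O(s^{2/p-\beta})$. Outside the union of these discs, $W$ is bounded. The two-dimensional Sobolev inequality therefore gives
\begin{equation}\label{small}
 \|Wf\|_2\leq\eta\|\nabla f\|_2+C_\eta\|f\|_2\qquad\text{for every }\eta>0.
\end{equation}
The variance $I(t)=\||x|u(t)\|_2^2$ remains finite, and $I'=4\Im\int\bar u\,x\cdot\nabla u$. Apply Lemma~\ref{virial} with the potential $V_0=a|x|^{-\mu}$, the source $F_1=Wu-|u|^2u$, and $Z=\chi(|x|/R)x$. Letting $R\to\infty$, we obtain
\[
 I''=24E_V(u)-4\|\nabla u\|_2^2-4(3-\mu)\int V_0|u|^2\,dx+8\ip{Wu}{x\cdot\nabla u}.
\]
By \eqref{small} and the compact support of $W$, we have $I''\leq C_2-2\|\nabla u\|_2^2$, where $C_2=24E_V(u)+CM(u)$. Integrating twice and using $I(2T)\geq0$ gives
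\[
 2T\int_0^T\|\nabla u\|_2^2\,dt\leq2\int_0^{2T}(2T-t)\|\nabla u\|_2^2\,dt\leq I(0)+2TI'(0)+2C_2T^2 .\qedhere
\]
\end{proof}

\end{document}
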